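\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\def\A{{\mathbb A}} \def\B{{\mathbb B}} \def\D{{\mathbb D}}
\def\U{{\mathbb U}} \def\V{{\mathbb V}} \def\W{{\mathbb W}}
\def\X{{\mathbb X}} \def\Y{{\mathbb Y}}
\def\m{{\mathfrak m}} \def\n{{\mathfrak n}} \def\id{{\mathfrak a}}
\def\cS{{\cal S}} \def\cE{{\cal E}} \def\cO{{\cal O}}
\DeclareMathOperator{\Hom}{Hom} \DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut} \DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Alg}{Alg} \DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ssm}{ssm} \DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\proof{\noindent{\bf Proof.\ }}
\def\qed{~\hbox{$\Box$}\medskip}

\begin{document}

\title{\bf Higher Thom polynomials and Schur functions:\\
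the singularities $I_{2,2}(-)$ in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Thom polynomial of a singularity is the initial term of a power series which computes the Segre--Schwartz--MacPherson class of the singularity locus. We determine this series for $I_{2,2}$, in all degrees and for all relative dimensions $k\ge 0$. We also prove that, for any finite contact singularity, the series for the various $k$ arise from a single series by an explicit substitution. This answers a question of Rim\'anyi.
\end{abstract}

\section{Introduction}

Let $f:X\to Y$ be a general map of complex manifolds, of relative dimension $k\ge 0$, and put $r=k+1$. The class of the locus where $f$ has a singularity $\eta$ is given by the Thom polynomial ${\cal T}^\eta_r$. Pragacz \cite{P} found its Schur function expansion for $\eta=I_{2,2}$ and every $r$:
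\begin{equation}\label{prag}
{\cal T}_r=\sum_{i+p+q=r-1}\langle p,q\rangle\, S_{i,\,r+1+p,\,r+1+q}\,.
\end{equation}
Here $0\le p\le q$, and $\langle p,q\rangle=\sum_{j=p+1}^{q+1}\binom{p+q+1}{j}$ does not depend on $r$. This independence is an instance of the {\it $d$-stability} of Feh\'er and Rim\'anyi \cite{FR1}, \cite{FR2}: the Thom polynomials of a contact singularity all come from one {\it Thom series} in variables $d_i$, by the substitution $d_i=S_{r+i}$. Many more Thom series are now known \cite{BS}, \cite{FR2}, \cite{Ka}, including those of all algebras with Hilbert function $(1,e,1)$.

Ohmoto \cite{O2} showed that ${\cal T}^\eta_r$ is the initial term of a power series $\cS^\eta_r$, the {\it higher} (or {\it SSM-}) {\it Thom polynomial}. It gives the Segre--Schwartz--MacPherson class of the $\eta$-locus. For example, if $X$ is compact, then the Euler characteristic of this locus is $\int_X c(TX)\,\cS^\eta_r$.

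Such series are known in all degrees for rank conditions on matrices \cite{PP}, \cite{FR3}, \cite{PR}, \cite{R3}, and so for the singularities $\Sigma^i$. For $I_{2,2}$, the best results that we know of come from the interpolation method of Rim\'anyi \cite{R2}. It treats one $k$ at a time, and stops at the Mather bound, in degree at most $6k+8$. (For multisingularities, see \cite{KR}, \cite{La}.) Concerning the dependence on $k$, one reads in \cite[\S7]{R2}:

\smallskip
{\it ``We do not know how the mentioned $d$-stability property of Thom polynomials generalizes to SSM-Thom polynomials.''}
\smallskip

We first settle this question. Theorem \ref{Tstab} says that for every finite dimensional local algebra there is a unique series in the $d_i$, with integer coefficients, which becomes $\cS^\eta_r$, for all $r$ and in all degrees, under the substitution
\begin{equation}\label{subst}
d_i\ \longmapsto\ d_i(r):=\sum_{j,h\ge 0}(-1)^j\binom{1-r-j}{h}\,S_{(1^j)}\,S_{r+i+h}
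=S_{r+i}+\cdots\,.
\end{equation}

Our main result is Theorem \ref{Tmain}, which extends (\ref{prag}) to all degrees. It gives the higher Thom polynomial of $I_{2,2}$ in three forms: as an explicit series in the $d_i$, as a finite sum of rational functions of the Chern roots, and as a combination of Schur functions. Corollary \ref{Cfirst} recovers (\ref{prag}) and gives closed expressions for the coefficients in the next degree.

In the last section we treat the closure of $I_{2,2}$, and all algebras with Hilbert function $(1,e,1)$. These include $A_2$, whose series for $k=0$ is left open in \cite{R2} beyond degree $8$. We also discuss signs. Thom polynomials are Schur positive \cite{PW}. Alternating signs in higher Thom polynomials were observed in \cite{R1}, and conjectured for $k=0$ in \cite[Conjecture 7.2]{R2}. We show that for $I_{2,2}$ the alternation fails for {\it every} $k\ge 1$.

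The proofs combine two known ideas. One is the sieve by Grassmann bundles of Parusi\'nski and Pragacz \cite{PP} (see also \cite{FR3}), which we apply to the generators of an ideal. The other is integration over spaces of ideals, due to Damon \cite{D} and developed in \cite{BS} and \cite{FR2}. We use it through Kazarian's non-associative Hilbert scheme \cite{Ka} and iterated residues. For a general algebra, the coefficients in Theorem \ref{Tstab} involve classes of sets of structure constants, which we do not evaluate. In particular, we do not obtain explicit formulas for all the $I_{a,b}$.

\section{Recollections on higher Thom polynomials}

Let a linear algebraic group act on a variety $M$. By \cite{O1}, there is an additive map $c_*$ from the invariant constructible functions on $M$ to the equivariant homology of $M$, with the following properties.
\begin{itemize}
\item[(a)] It commutes with proper push-forward. (Functions are pushed forward by integration over the fibres with respect to the Euler characteristic $\chi$.)
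\item[(b)] If $M$ is smooth, then $c_*(1)=c(TM)\cap[M]$.
\item[(c)] The class $\ssm(\psi):=c_*(\psi)/c(TM)$, defined for smooth $M$, commutes with pull-back by smooth morphisms.
\end{itemize}
We identify a set with its characteristic function. The class $\ssm(\psi)$ has no terms of degree less than the codimension of the support of $\psi$. Equivariant classes are defined by the Borel construction, so they can be evaluated on bundles in the usual way.

Let $E={\bf C}^n$ and $F={\bf C}^{n+k}$. Let $(\cO,\m)$ be the ring of formal power series on $E$. For a large $\nu$, put
$$
P=E\oplus \Sym^2E\oplus\cdots\oplus \Sym^\nu E\,.
$$
We regard its elements as differential operators evaluated at $0$. Then $P$ is dual to $\m/\m^{\nu+1}$, and multiplication by a linear form is adjoint to a partial derivative. The space of $\nu$-jets of germs $(E,0)\to(F,0)$ is $\Hom(P,F)$. We write $(f)$ for the ideal generated by the components of a jet $f$.

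By a {\it singularity} we mean a finite dimensional local ${\bf C}$-algebra $Q$, and we let $\eta(Q)$ be the set of jets with $\cO/(f)\cong Q$. Thus $I_{2,2}={\bf C}[[x,y]]/(xy,x^2+y^2)$ and $A_2={\bf C}[[x]]/(x^3)$. We work equivariantly for the maximal torus of $GL(E)\times GL(F)$, and denote by $\A$ and $\B$ the alphabets (multisets) of weights of $E^*$ and $F^*$. By \cite{O2}, the class $\ssm(\eta(Q))$ is a power series in the classes $c_i(F-E)$, independent of $n$. This series is $\cS^Q_r$.

For alphabets $\U$ and $\V$, we take products over $u\in\U$, $v\in\V$, and put
$$
R(\U,\V)=\prod(u-v)\,,\qquad C(\U,\V)=\prod(1+u-v)\,,\qquad
\Theta(\U,\V)=\frac{R(\U,\V)}{C(\U,\V)}\,.
$$
So $\Theta(\U,\V)=\prod\theta(u-v)$, where $\theta(z)=z/(1+z)$. Union and removal of letters are written with $+$ and $-$. If $\V$ is the alphabet of Chern roots of $V^*$, we denote by $\cE(\V,\B)$ the class $\ssm$ of the set of injective maps in $\Hom(V,F)$. It is zero when $\dim V>\dim F$.

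\begin{lemma}\label{Lpush}
Let $M$ be a projective variety with an action of the torus, $\psi$ an invariant constructible function on $M$, and $D\subset D'$ equivariant subbundles of $M\times P$. For a jet $f$, let $\varphi(f)$ be the integral $\int\psi\,d\chi$ over the set $\{o\in M:\ \ker(f|D'_o)=D_o\}$. Then
$$
\ssm(\varphi)=\int_M\Theta(\W,\B)\,\cE(\V,\B)\cap c_*(\psi)\,,
$$
where $\W$ and $\V$ are the Chern roots of $D^*$ and $(D'/D)^*$.
\end{lemma}
\proof
Both sides are additive in $\psi$. If $g:M'\to M$ is an equivariant map of projective varieties, then neither side changes when $(M,g_*1)$ is replaced by $(M',1)$. By equivariant resolution of singularities, the functions $g_*1$ with $M'$ smooth generate all invariant constructible functions. So we may assume that $M$ is smooth and $\psi=1$.

The map $M\times\Hom(P,F)\to\Hom(D',F)$ is smooth. The set of pairs $(o,f)$ in question is the preimage of the set of injective maps in the subbundle $\Hom(D'/D,F)$, whose normal bundle is $\Hom(D,F)$. By (a) and (c), the class $\ssm$ of this set is $\Theta(\W,\B)\,\cE(\V,\B)$. Now apply (a) to the projection onto $\Hom(P,F)$.
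\qed

Let $\pi:\Gr_s(V)\to M$ be the bundle of $s$-planes in a vector bundle $V$. Let $\Y=(y_1,\ldots,y_s)$ be the Chern roots of the dual tautological subbundle. For a power series $g$, symmetric in $\Y$, we have the Gysin formulas
\begin{equation}\label{gysin}
\pi_*\bigl(g\,c(T_\pi)\bigr)
=\sum_{\Y\subset\V,\ |\Y|=s}\frac{g(\Y)}{\Theta(\Y,\V-\Y)}
=\frac1{s!}\Res\frac{g(\Y)\prod_{i\ne j}\theta(y_i-y_j)}{\Theta(\Y,\V)}\,.
\end{equation}
Here $\Res$ is the coefficient of $(y_1\cdots y_s)^{-1}$. We expand $1/(y-v)$ as $\sum v^jy^{-j-1}$, and all other factors as power series. The first equality is the usual localization formula. The second follows, one variable at a time, from $\Res\,\gamma(y)/R(y,\V)=\sum_{v\in\V}\gamma(v)/R(v,\V-v)$.

We shall often use the sieve
\begin{equation}\label{sieve}
\sum_s(-1)^s\chi\bigl(\Gr_s({\bf C}^c)\bigr)=\sum_s(-1)^s\binom cs=\delta_{c,0}\,.
\end{equation}
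Apply it to the kernel of a linear map. By Lemma \ref{Lpush} (with $D'=D$ the tautological bundle on a Grassmannian) and (\ref{gysin}), we get
\begin{equation}\label{E}
\cE(\V,\B)=\sum_{\Y\subset\V}(-1)^{|\Y|}\frac{\Theta(\Y,\B)}{\Theta(\Y,\V-\Y)}\,.
\end{equation}

\section{Recollections on Schur functions}

Our conventions are those of \cite{L} and \cite{P}. Partitions are weakly increasing. We put
$$
\sum S_i(\A-\B)z^i=\prod_{b\in\B}(1-bz)\Big/\prod_{a\in\A}(1-az)\,,\qquad
S_I=\bigl|S_{i_p+p-q}\bigr|_{1\le p,q\le m}\,.
$$
Thus $S_i(\A-\B)=c_i(F-E)$; the argument $\A-\B$ is usually omitted. The determinant makes sense for any sequence of integers $I=(i_1,\ldots,i_m)$. It is either zero or, up to sign, a Schur function. We write $I+(c)$ for the sequence $(i_1+c,\ldots,i_m+c)$.

For the alphabets $\Y$ of residue variables we also need Laurent polynomials. If $|\Y|=s$ and $K$ is a weakly increasing sequence of $s$ integers, possibly negative, then $S_K(\Y)$ means $(y_1\cdots y_s)^{-c}S_{K+(c)}(\Y)$ for $c$ large.

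A linear form $w$ regarded as a single letter is written $[w]$. The alphabet $\Sym^2\X$ consists of the letters $[x_i+x_j]$ with $i\le j$. For $\X_2=(x_1,x_2)$ we put
$$
\D=\Sym^2\X_2=[2x_1]+[2x_2]+[x_1+x_2]\,.
$$
The numbers in (\ref{prag}) satisfy $S_j(\D)=\sum_{p+q=j}\langle p,q\rangle S_{p,q}(\X_2)$; see \cite{P}.

If $|\A|=n$ and $J$ has at most $n-2$ parts, the Laplace expansion of the bialternant gives
\begin{equation}\label{laplace}
\sum_{\X_2\subset\A}\frac{(x_1x_2)^{n+k}\,S_{p,q}(\X_2)\,S_J(\A-\X_2)}{R(\X_2,\A-\X_2)}
=S_{J,\,r+1+p,\,r+1+q}(\A)\,.
\end{equation}

For a partition $I=(\alpha_1,\ldots,\alpha_s\,|\,\beta_1,\ldots,\beta_s)$ in Frobenius notation, we write $\rk I=s$, and for $k\ge0$ we set
$$
\varepsilon_k(I)=(-1)^{|I|+ks}\det\left[\binom{\alpha_i+\beta_j}{\beta_j+k}\right]_{1\le i,j\le s}.
$$
We also set $\varepsilon_{-1}(I)=0$ for all $I$, the empty partition included. The next lemma is a form of the Parusi\'nski--Pragacz formula \cite{PP}.

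\begin{lemma}\label{LE}
If $|\V|=n$ and $\B$ consists of $n+k$ zeros, where $k\ge-1$, then
$$
\cE(\V,\B)=\sum_I\varepsilon_k(I)\,S_I(\V)\,.
$$
For $k\ge0$, the terms of (\ref{E}) with $|\Y|=s$ add up to the terms with $\rk I=s$.
\end{lemma}
\proof
For $k=-1$ both sides vanish. Let $k\ge0$. Adding $1$ to the letters of $\Y$ divides the Vandermonde determinant of $\V$ by $\Theta(\Y,\V-\Y)$. Insert a factor $\tau^{|\Y|}$ in (\ref{E}) and multiply by the Vandermonde determinant. The result is
$$
\det\bigl[\,v_i^{n-1-\beta}-\tau\,v_i^{n+k}(1+v_i)^{-k-1-\beta}\,\bigr]_{1\le i\le n,\ 0\le\beta<n}\,.
$$
For $\alpha\ge0$, the coefficient of $v^{n+\alpha}$ in column $\beta$ is $(-1)^{\alpha+k+1}\tau\binom{\alpha+\beta}{\beta+k}$. Replacing the columns $v^{n-1-\beta_j}$ of the Vandermonde determinant by $v^{n+\alpha_j}$ multiplies it by $(-1)^{\sum\beta_j}S_{(\alpha|\beta)}(\V)$. The lemma follows by linearity in the columns.
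\qed

We now explain the substitution (\ref{subst}). Expand in powers of the letters of $\A$ and $\B$, with Laurent series in $z$ as coefficients. Then
\begin{equation}\label{Gamma}
\frac{\Theta(z,\B)}{\Theta(z,\A)}
=\sum_l S_l\,z^{k-l}\cdot\sum_j(-1)^jS_{(1^j)}(1+z)^{-k-j}
=\sum_{i\in{\bf Z}}d_i(r)\,z^{-i-1}\,.
\end{equation}
A monomial $d_{i_1}\cdots d_{i_m}$ in variables $d_i$, $i\in{\bf Z}$, has {\it length} $m$ and {\it weight} $i_1+\cdots+i_m$. A {\it $d$-series} is a possibly infinite ${\bf Z}$-combination of monomials whose weights are bounded below. We put $d_I=|d_{i_p+p-q}|$, and write $d_I(r)$ for its image under (\ref{subst}).

\begin{lemma}\label{Ld}
The substitution (\ref{subst}) is defined on every $d$-series for every $r\ge1$. A $d$-series is determined by its images for large $r$.
\end{lemma}
\proof
The image of a monomial starts in degree at least $\sum_j\max(0,r+i_j)$. Suppose that this number is bounded above and that the weight is bounded below. Then the length and the indices are bounded above, and hence the indices are also bounded below. So finitely many monomials contribute to each degree.

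Given a nonzero $d$-series, let $m$ be the least length occurring in it, and $w$ the least weight in that length. For large $r$, the part of degree $mr+w$ of its image comes only from the monomials of length $m$ and weight $w$, by putting $d_i=S_{r+i}$. It is nonzero for large $r$, because $S_1,S_2,\ldots$ are algebraically independent.
\qed

\section{Dependence on the parameter $r$}

We recall Kazarian's construction \cite{Ka}. Fix integers $m_1,\ldots,m_h\ge0$, and put $n_i=m_1+\cdots+m_i$ and $m=n_h$. Assume that $n\ge m_i$ for $i<h$, and that $\nu\ge h$. Starting with $D_0=0$, choose successively spaces $D_i$ with
$$
D_{i-1}\subset D_i\subset E\oplus\Sym^2D_{i-1}\,,\qquad \dim D_i=n_i\,.
$$
These choices form a tower of Grassmann bundles $M=M(m_1,\ldots,m_h)$, whose last floor may be empty. Let $\Y^i$ be the Chern roots of $(D_i/D_{i-1})^*$. We write $\Y^{<i}$ and $\Y^{\le i}$ for the corresponding unions.

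Let $\Alg$ be the vector space of linear maps $\Delta:{\bf C}^m\to\Sym^2{\bf C}^m$ sending each ${\bf C}^{n_i}$ into $\Sym^2{\bf C}^{n_{i-1}}$. Let $G$ be the stabilizer of the flag $({\bf C}^{n_i})$ in $GL_m$. The bundle of frames of the flag $(D_i)$ is the open subset of $\Hom({\bf C}^m,E)\times\Alg$ on which the map ${\bf C}^m\to E\oplus\Sym^2{\bf C}^m$ is injective. Its projection to $\Alg$ is smooth. Hence a $G$-invariant constructible function $\psi$ on $\Alg$ induces a function on $M$, whose class is the $G$-equivariant class $\ssm(\psi)$ evaluated on $\Y^1,\ldots,\Y^h$. This is a power series with integer coefficients, {\it independent of $n$ and $k$}.

The transpose of $\Delta$ is a commutative multiplication on $N=D_h^*$. It satisfies $N\cdot N_i\subset N_{i+1}$, where $N_i=D_{i-1}^\perp$. The injectivity condition says that $N$ is spanned by $N\cdot N$ and the image of $E^*$. So, if the multiplication is associative, $N$ is a quotient of $\m$. The closed subset $M^{as}\subset M$ where this happens thus parametrizes the chains of ideals
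\begin{equation}\label{chain}
\m=\id_1\supset\cdots\supset\id_{h+1}\,,\qquad
\m\,\id_i\subset\id_{i+1}\,,\qquad \dim\id_i/\id_{i+1}=m_i\,.
\end{equation}
Over $M^{as}$, the bundle $D_h$ is identified with the subbundle $\id_{h+1}^\perp$ of $P$.

\begin{proposition}\label{Ptower}
Let $\psi$ be a $G$-invariant constructible function on $\Alg$, supported on associative multiplications. Let $\varphi(f)=\int\psi\,d\chi$, the integral being over the chains (\ref{chain}) with $(f)\subset\id_{h+1}$. Write
\begin{equation}\label{kernel}
\frac{\ssm(\psi)}{\prod_i\Theta(\Y^i,\Sym^2\Y^{<i})\,C(\Y^i,\Y^{\le i})}
=\sum\kappa_{K_1,\ldots,K_h}\,S_{K_1}(\Y^1)\cdots S_{K_h}(\Y^h)\,,
\end{equation}
using $1/(y-w)=\sum w^jy^{-j-1}$ for $y\in\Y^i$ and $w\in\Sym^2\Y^{<i}$. Then
\begin{equation}\label{tower}
\ssm(\varphi)=\sum\kappa_{K_1,\ldots,K_h}\ d_{K_h+(n_h-1),\,\ldots,\,K_1+(n_1-1)}(r)\,.
\end{equation}
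All monomials on the right have length $m$ and weight at least
$\dim G-m-\dim{\rm supp}\,\psi$.
\end{proposition}
\proof
Apply Lemma \ref{Lpush} to $M^{as}$, with $D=D'=D_h$, and push forward to $M$. This gives
\begin{equation}\label{int}
\ssm(\varphi)=\int_M\Theta(\Y^{\le h},\B)\,\ssm(\psi)\,c(TM)\,.
\end{equation}
We integrate by the residue form of (\ref{gysin}), starting from the top floor. On the $i$th floor we have $\V=\A+\Sym^2\Y^{<i}-\Y^{<i}$. So (\ref{int}) is the residue of the product of (\ref{kernel}), of the series (\ref{Gamma}) in each of the $m$ variables, and of
\begin{equation}\label{vand}
\prod_i\ \frac1{m_i!}\ R(\Y^i,\Y^{<i})\prod_{y\ne y'\in\Y^i}(y-y')\,.
\end{equation}
By the bialternant formula, $S_K(y_1,\ldots,y_s)\prod_{p\ne q}(1-y_q/y_p)$ is the sum over all permutations of the variables of $y^K\prod_{p<q}(1-y_q/y_p)$. The residue is invariant under permutations within each $\Y^i$.

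List the variables as $z_1,\ldots,z_m$, beginning with $\Y^h$ and ending with $\Y^1$, and let $I$ be the index of $d$ in (\ref{tower}). Under the residue we may then replace the product of (\ref{vand}) and $\prod S_{K_i}(\Y^i)$ by
$$
z^I\prod_{p<q}(1-z_q/z_p)=\det\bigl[z_p^{\,i_p+p-q}\bigr]\,.
$$
By (\ref{Gamma}), the residue of this term is $d_I(r)$.

Finally, the terms of (\ref{kernel}) have degree at least $-\dim{\rm supp}\,\psi$, since the number of factors $\theta$ in the denominator is $\dim\Alg$. The shifts add $\sum m_i(n_i-1)=\dim G-m$ to the weight. By Lemma \ref{Ld}, all the sums are finite in each degree.
\qed

\begin{theorem}\label{Tstab}
For every finite dimensional local algebra $Q$ there is a unique $d$-series $\cS^Q$ which the substitution (\ref{subst}) sends to $\cS^Q_r$ for every $r\ge1$. Its monomials have length at least $\mu=\dim Q-1$.
\end{theorem}
\proof
Uniqueness is contained in Lemma \ref{Ld}. Let $\n$ be the maximal ideal of $Q$, and $h$ the least integer with $\n^h=0$. Take $m_i=\dim\n^i/\n^{i+1}$ for $i<h$, and $m_h=s\ge0$. Let $\Omega_s\subset\Alg$ be the set of associative multiplications with $N/N_h\cong\n$. Let $O_s\subset M$ be the corresponding set, and $\varphi_s$ the corresponding function on jets.

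For a chain in $O_s$, a count of dimensions gives $\id_i=\m^i+\id_h$ for $i\le h$. So $O_s$ is the set of pairs $(\id,\id')=(\id_h,\id_{h+1})$ with
$$
\cO/\id\cong Q\,,\qquad \m\,\id\subset\id'\subset\id\,,\qquad\dim\id/\id'=s\,.
$$
Fix $f$ and $\id\supset(f)$. The ideals $\id'\supset(f)$ form the Grassmannian of subspaces of codimension $s$ in $\id/(\m\,\id+(f))$. By Nakayama's lemma, this space is zero exactly when $\id=(f)$. Hence (\ref{sieve}) gives
$$
1_{\eta(Q)}=\sum_{s\ge0}(-1)^s\varphi_s\,,
$$
a finite sum for each $n$. By Proposition \ref{Ptower}, $\ssm(\varphi_s)$ is the image of a $d$-series of length $\mu+s$ which depends neither on $n$ nor on $r$.

It remains to bound the weights uniformly in $s$. We have $\dim\id/\m\,\id=n+\delta$, where $\delta$ is the number of relations minus the number of generators in a minimal presentation of $Q$. For $n\ge m=\mu+s$, computing $\dim O_s$ in two ways gives
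$$
\dim\Omega_s+mn-\dim G=n\mu-\dim\Aut Q+s(n+\delta-s)\,.
$$
So the weights in length $\mu+s$ are at least $\dim\Aut Q-\mu+s(s-1-\delta)$, and this is bounded below.
\qed

The singularity $Q$ occurs when $k\ge\delta$, and has codimension $\mu k+\dim\Aut Q$. By the last estimate, only the monomials of length $\mu$ and weight $\dim\Aut Q-\mu$ contribute to this degree. They form the Thom series of \cite{FR2}. So Theorem \ref{Tstab} contains the usual $d$-stability, and in particular the recursion on $r$ found in \cite{P}.

\section{Higher Thom polynomial for $I_{2,2}(r)$}

For $1\le l\le e$, let $Q_{e,l}$ be the algebra with Hilbert function $(1,e,1)$ whose multiplication $\n/\n^2\times\n/\n^2\to\n^2$ has rank $l$. We have $I_{2,2}=Q_{2,2}$ and $A_2=Q_{1,1}$.

\begin{lemma}\label{Lideal}
The ideals $\id$ with $\cO/\id\cong Q_{e,l}$ are those for which $D=\id^\perp$ has the form $U+{\bf C}(w+q)$, where $U\subset E$ has dimension $e$, $w\in E$, and $q\in\Sym^2U$ has rank $l$. The space $D'=(\m\,\id)^\perp$ is
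$$
\begin{array}{ll}
E+\Sym^2U & \hbox{if } l\ge2\,,\\[2pt]
E+\Sym^2U+{\bf C}\,v(w+q/3)\quad & \hbox{if } l=1 \hbox{ and } q\in{\bf C}v^2.
\end{array}
$$
A jet $f$ satisfies $(f)=\id$ if and only if $\ker(f|D')=D$.
\end{lemma}
\proof
A subspace $D\subset P$ is orthogonal to an ideal exactly when ${\bf C}+D$ is closed under differentiation. This gives the first assertion.

The space $D'$ consists of those $g\in P$ whose first partial derivatives lie in ${\bf C}+D$. It clearly contains the stated space. Conversely, such a $g$ has degree at most $3$, and the derivatives of its cubic part are multiples of $q$. If this cubic part is nonzero, then it is a cube and $l=1$, and we can remove it by subtracting a multiple of $v(w+q/3)$. The derivatives of the quadratic part then lie in $U$, so this part lies in $\Sym^2U$.

Finally, $\ker(f|D')=D$ means that the components of $f$ lie in $\id$ and span $\id/\m\,\id$. By Nakayama's lemma, this means that $(f)=\id$.
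\qed

For $I_{2,2}$ we use the towers $M(2,s)$, $s\ge1$. We write $U=D_1$, $\X_2=\Y^1$ and $\Y_s=\Y^2=(y_1,\ldots,y_s)$. Here $\Alg=\Hom({\bf C}^s,\Sym^2{\bf C}^2)$, and every multiplication is associative. Let $\psi_s(\Delta)$ be the Euler characteristic of the set of lines in ${\bf C}^s$ whose image under $\Delta$ is spanned by a tensor of rank $2$. Let $\varphi_s$ be the function on jets associated with $\psi_s$ in Proposition \ref{Ptower}.

\begin{lemma}\label{Lsieve}
We have $1_{\eta(I_{2,2})}=\sum_{s\ge1}(-1)^{s-1}\varphi_s$.
\end{lemma}
\proof
For a plane $U\subset E$ killed by $f$, let $K_U$ be the kernel of the induced map $E/U\oplus\Sym^2U\to F$. Then $\varphi_s(f)$ is the Euler characteristic of the set of triples $(U,\Lambda,W)$ with $\Lambda\subset W\subset K_U$, where $\dim W=s$ and $\Lambda$ is a line whose quadratic part has rank $2$. Fix $(U,\Lambda)$ and apply (\ref{sieve}) to $K_U/\Lambda$. Only the pairs with $K_U=\Lambda$ remain. By Lemma \ref{Lideal}, there is one such pair if $f\in\eta(I_{2,2})$, and none otherwise.
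\qed

Put $t=x_1-x_2$, and attach to the letters of $\D$ the coefficients
$$
\rho_{2x_1}=\frac{1-t}{2t^2}\,,\qquad
\rho_{2x_2}=\frac{1+t}{2t^2}\,,\qquad
\rho_{x_1+x_2}=1-\frac1{t^2}\,.
$$
For any function $g$, the sum $\sum\rho_w\,g(w)$ equals $g(x_1+x_2)$, minus the divided difference of $g$ at $2x_1,2x_2$, plus its second divided difference at the letters of $\D$. Therefore
\begin{equation}\label{moments}
\omega_j:=\sum_{w\in\D}\rho_w\,w^j=(x_1+x_2)^j-2^{j-1}S_{j-1}(\X_2)+S_{j-2}(\D)\,.
\end{equation}
In particular, $\sum\rho_w=1$.

\begin{lemma}\label{Lpsi}
We have $\ssm(\psi_s)=1-\sum_{w\in\D}\rho_w\,\Theta(\Y_s,w)$.
\end{lemma}
\proof
The tensors of rank $1$ form a conic in the projective plane of $\Sym^2{\bf C}^2$. Let $L$ be the projectivized image of $\Delta$. The fibres of a linear projection are affine spaces, so $\psi_s(\Delta)$ is the Euler characteristic of the complement of the conic in $L$. Let $O$ be the set of lines of the plane which are not tangent to the conic. We claim that
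$$
1-\psi_s(\Delta)=\chi\{H\in O:\ H\supset L\}\,.
$$
Indeed, both sides are $1$ if $L$ is empty, a point of the conic, or a secant line. Both are $0$ if $L$ is a point off the conic, a tangent line, or the whole plane.

For a given $H$, the condition $H\supset L$ defines a linear subspace of $\Alg$. We push forward from the dual plane as in Lemma \ref{Lpush}, and localize. The fixed points $H$ correspond to the letters $w\in\D$. The normal weights of the subspace are $y_j-w$, so its class is $\Theta(\Y_s,w)$. It is multiplied by $c_*(O)|_H/e(T_H)$, which we now compute.

The tangent weights at $H$ are $w'-w$, where $w'\in\D-w$. For $w=x_1+x_2$ they are $\pm t$, and $H\in O$; the factor is $(1+t)(1-t)/(-t^2)$. For $w=2x_1$ they are $-t$ and $-2t$, and $H$ lies on the dual conic, with tangent weight $-t$. The factor is then
$$
\frac{(1-t)(1-2t)}{2t^2}-\frac{1-t}{-t}=\frac{1-t}{2t^2}\,.
$$
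The case $w=2x_2$ is symmetric. In each case we obtain $\rho_w$.
\qed

For $s\ge1$, we define integers $\langle K;p,q\rangle$ by the expansion
\begin{equation}\label{Ks}
\frac{1-\sum_{w\in\D}\rho_w\,\Theta(\Y_s,w)}{(1-t^2)\,\Theta(\Y_s,\D)\,C(\Y_s,\X_2+\Y_s)}
=\sum\langle K;p,q\rangle\,S_K(\Y_s)\,S_{p,q}(\X_2)\,,
\end{equation}
taken as in (\ref{kernel}). Here $0\le p\le q$, and $K$ is a weakly increasing sequence of $s$ integers. These numbers do not depend on $r$.

We write $\A'=\A-\X_2$. Treating $\A'$ as an alphabet of arbitrarily many variables, we let $\Pi_r$ be the linear map
$$
S_J(\A')\,S_{p,q}(\X_2)\ \longmapsto\ S_{J,\,r+1+p,\,r+1+q}\,.
$$
We can now state the main result. Put $\cS_r=\cS^{I_{2,2}}_r$.

\begin{theorem}\label{Tmain}
For every $r\ge1$, the following identities hold in all degrees.

\smallskip\noindent
(i) In terms of the series (\ref{subst}),
$$
\cS_r=\sum_{s\ge1}(-1)^{s-1}\sum_{K,p,q}\langle K;p,q\rangle\ d_{K+(s+1),\,p+1,\,q+1}(r)\,.
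$$
(ii) For $|\A|=n\ge2$ and $|\B|=n+r-1$,
$$
\cS_r(\A-\B)=\sum_{\X_2\subset\A}\frac{\Theta(\X_2,\B)}{\Theta(\X_2,\A')}
\Bigl(\sum_{w\in\D}\rho_w\,\cE(\A'+\D-w,\B)-\cE(\A'+\D,\B)\Bigr),
$$
where $\cE$ is the finite sum (\ref{E}).

\smallskip\noindent
(iii) The Schur function expansion of $\cS_r$ is
$$
\cS_r=\Pi_r\Bigl(\,\Xi_r\cdot\prod_{x\in\X_2}\ \sum_{j\ge0}\frac{(-1)^jS_{(1^j)}(\A')}{(1+x)^{r+1+j}}\Bigr),
$$
where, with the polynomials $\omega_j$ of (\ref{moments}),
$$
\Xi_r=\sum_{I,j}(-1)^j\varepsilon_{r-1}(I)\,\omega_j\,S_{I/(1^j)}(\A'+\D)
-\sum_I\varepsilon_{r-2}(I)\,S_I(\A'+\D)\,.
$$
\end{theorem}
\proof
(i) Combine Proposition \ref{Ptower} with Lemmas \ref{Lsieve} and \ref{Lpsi}. The $s$th sum has length $s+2$ and weights at least $(s-1)^2+1$. So we obtain a $d$-series, which is that of Theorem \ref{Tstab}.

(ii) Evaluate the same integrals (\ref{int}) by the first form of (\ref{gysin}). With $\V=\A'+\D$, we get
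$$
\sum_{\X_2\subset\A}\frac{\Theta(\X_2,\B)}{\Theta(\X_2,\A')}
\sum_{\Y\subset\V}(-1)^{|\Y|}\frac{\Theta(\Y,\B)}{\Theta(\Y,\V-\Y)}
\Bigl(\sum_{w\in\D}\rho_w\,\Theta(\Y,w)-1\Bigr).
$$
The empty $\Y$ may be included because $\sum\rho_w=1$. If $w\in\Y$, then $\Theta(\Y,w)=0$. Otherwise, this factor cancels the contribution of $w$ to the denominator. Now use (\ref{E}).

(iii) It suffices to check the identity when $n$ is large and all letters of $\B$ are zero. Then
$$
\frac{\Theta(\X_2,\B)}{\Theta(\X_2,\A')}
=\frac{(x_1x_2)^{n+k}}{R(\X_2,\A')}\prod_{x\in\X_2}(1+x)^{-r-1}\prod_{a\in\A'}\Bigl(1-\frac a{1+x}\Bigr).
$$
The bracket in (ii) equals $\Xi_r$, by Lemma \ref{LE} and the identity $S_I(\V-w)=\sum_j(-w)^jS_{I/(1^j)}(\V)$. We conclude by (\ref{laplace}).
\qed

\begin{corollary}\label{Cfirst}
The series $\cS_r$ starts in degree $3r+1$ with the polynomial (\ref{prag}). Its part of degree $3r+2$ is
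$$
-3\!\!\sum_{i+p+q=r-1,\ i>0}\!\!\langle p,q\rangle\,S_{1,\,i,\,r+1+p,\,r+1+q}
-\sum_{i+p+q=r}e_{ipq}\,S_{i,\,r+1+p,\,r+1+q}\,,
$$
where $i\ge0$, $0\le p\le q$, and
$$
e_{ipq}=(2r+5-3\delta_{i,0})\langle p,q\rangle-\delta_{p,0}\,(r+2)\,2^q\,.
$$
\end{corollary}
\proof
In (i), the terms with $s\ge2$ have degree at least $4r+2$. For $s=1$, the left side of (\ref{Ks}) is
$$
\frac{1+y-x_1-x_2+(y-2x_1)(y-2x_2)}{(1-t^2)\,R(y,\D)\,C(y,\X_2)}
=(1-y+\cdots)\sum_jS_j(\D)\,y^{-j-3}\,.
$$
Moreover, $d_i(r)=(1-S_1)S_{r+i}-(r-1)S_{r+i+1}+\cdots$. So the initial term is $\Pi_r\bigl(S_{r-1}(\A'+\D)\bigr)$, which is (\ref{prag}). By (\ref{laplace}), multiplication by $S_1$ corresponds under $\Pi_r$ to multiplication by $S_1(\X_2)+S_1(\A')$. Hence the next term is
$$
-\Pi_r\Bigl(r\,S_r(\A'+\D)+\bigl((r+2)S_1(\X_2)+3S_1(\A')\bigr)S_{r-1}(\A'+\D)\Bigr).
$$
It remains to use the Pieri formula and the identity
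$S_1(\X_2)S_{j-1}(\D)=S_j(\D)-2^jS_j(\X_2)$.
\qed

The series $\cS_1$, $\cS_2$ and $\cS_3$ begin as follows:
$$
\aligned
\cS_1={}&S_{22}-(4S_{122}+6S_{23})\\
&+(10S_{1122}+9S_{222}+30S_{123}+25S_{24}+19S_{33})+\cdots\\
\cS_2={}&(S_{133}+3S_{34})-(3S_{1133}+5S_{233}+19S_{134}+26S_{35}+18S_{44})+\cdots\\
\cS_3={}&(S_{244}+3S_{145}+7S_{46}+3S_{55})-(3S_{1244}+9S_{1145}+6S_{344}\\
&+23S_{245}+57S_{146}+33S_{155}+80S_{47}+80S_{56})+\cdots\,.
\endaligned
$$

\section{Complements}

We first pass from the $I_{2,2}$-locus to its closure.

\begin{proposition}
The class $\ssm$ of the closure of $\eta(I_{2,2})$ is obtained from Theorem \ref{Tmain}(iii) by replacing $\Xi_r$ with $-\sum_I\varepsilon_{r-2}(I)S_I(\A'+\D)$, and adding
$\sum_{I\ne\emptyset}(\rk I-1)\,\varepsilon_{r-1}(I)\,S_I$ to the result.
\end{proposition}
\proof
The pairs $(o,f)$ with $o\in M(2,1)$ and $f|D_2=0$ form an irreducible variety, proper over the space of jets. By Lemma \ref{Lideal}, $\eta(I_{2,2})$ is the image of a nonempty open subset, so its closure is the whole image. This image consists of all jets of corank at least $2$, except those with $\ker(f|E+\Sym^2U)=U$ for some plane $U$. Such a $U$ is unique.

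The class of the exceptional set is given by Lemma \ref{Lpush} on $\Gr_2(E)$, and we expand it as in the proof of (iii). The class of the jets of corank $c\ge2$ follows from Lemma \ref{LE}, since $\sum_{s\ge1}(-1)^s(s-1)\binom cs$ is $1$ for $c\ge2$ and $0$ for $c\le1$.
\qed

The Thom series of the algebras $Q_{e,l}$ were computed in \cite{FR2}. Here are their higher Thom polynomials.

\begin{theorem}\label{Tfam}
For $\X\subset\A$ with $|\X|=e$, put $\A'=\A-\X$ and $\V=\A'+\Sym^2\X$. For every $r\ge1$,
$$
\cS^{Q_{e,l}}_r(\A-\B)=\sum_{\X}\frac{\Theta(\X,\B)}{\Theta(\X,\A')}\ \Xi_{e,l}\,,
$$
where
$$
\Xi_{e,1}=\sum_{x\in\X}\ \sum_{y\in\A'+[2x]}
\frac{\Theta(y,\B)\ \cE(\V-y+[x+y],\B)}{(1+y-2x)\,\Theta(x,\X-x)\,\Theta(y,\A'+[2x]-y)}\,,
$$
and, for $l\ge2$,
$$
\aligned
\Xi_{e,l}&=\sum_{y\in\V}h_l(y)\,\frac{\Theta(y,\B)\ \cE(\V-y,\B)}{\Theta(y,\V-y)}\,,\\
h_l(y)&=\sum_{\U\subset\X}(-1)^{l-|\U|}\binom{e-|\U|}{e-l}
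\frac{\Theta(y,\Sym^2\X-\Sym^2\U)}{\Theta(\U,\X-\U)}\,.
\endaligned
$$
\end{theorem}
\proof
In both cases we apply Lemma \ref{Lpush} to the bundles $D\subset D'$ of Lemma \ref{Lideal}, and integrate by the first form of (\ref{gysin}).

Let $l\ge2$. Take $M=M(e,1)$, with $\psi$ the locus where $q$ has rank $l$. Its class is $h_l(y)$, by the following sieve (compare \cite{PR}). If $q$ has rank $c$, then the $u$-dimensional subspaces $U'\subset U$ with $q\in\Sym^2U'$ form a Grassmannian of Euler characteristic $\binom{e-c}{e-u}$. Pushing forward from $\Gr_u(U)$, we see that the class of this function of $q$ is the sum of the fractions in $h_l(y)$ with $|\U|=u$. Now use
$$
\sum_u(-1)^{l-u}\binom{e-u}{e-l}\binom{e-c}{e-u}=\delta_{c,l}\,.
$$

Let $l=1$. Take for $M$ the tower parametrizing $U\subset E$, a line $L={\bf C}v\subset U$, and a line $\Lambda={\bf C}(w+q)\subset E/U\oplus\Sym^2L$. Put $x=c_1(L^*)$ and $y=c_1(\Lambda^*)$. Let $\psi$ be the locus $q\ne0$. It is the complement of a smooth divisor of class $y-2x$, so $\ssm(\psi)=1/(1+y-2x)$. The element $v(w+q/3)$ is nonzero modulo $E+\Sym^2U$ even when $q=0$. Hence $D'$ extends to a subbundle over all of $M$, with $D'/(E+\Sym^2U)\cong L\otimes\Lambda$. The Chern roots of $(D'/D)^*$ are therefore $\V-y+[x+y]$.
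\qed

For example, take $A_2$ with $r=1$, $\A=(a,-a)$ and $\B=(0,0)$. Theorem \ref{Tfam} gives
$$
\frac{a^2(1-9a^2-60a^4)}{(1-a^2)^2(1-4a^2)(1-9a^2)}=a^2+6a^4-33a^6-788a^8+\cdots\,,
$$
in agreement with the terms up to degree $8$ found by interpolation in \cite{R2}.

\medskip

Finally, we turn to signs. Write $\cS_r=\sum\alpha_IS_I$, the sum being over partitions.

\begin{proposition}\label{Psign}
For every $r\ge2$, there are infinitely many partitions $I$ with at most three parts such that $(-1)^{|I|-3r-1}\alpha_I<0$.
\end{proposition}
\proof
Take $\A=(-u_1,\ldots,-u_n)$, let $\B$ consist of $N=n+k$ zeros, and put
$$
H=(-1)^k\prod_{i<j}(u_i-u_j)\cdot\cS_r(\A)\,.
$$
The coefficients of $u_1^{l_1}\cdots u_n^{l_n}$ in $H$, for $l_1>\cdots>l_n$, are the numbers $(-1)^{|I|-3r-1}\alpha_I$. By Theorem \ref{Tmain}(ii), $H$ is rational. Since it is a power series, the homogeneous linear denominators cancel. So its denominator divides $\prod_i(1-u_i)^N\prod_{i\le j}(1-u_i-u_j)^N$.

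We use the following elementary fact. Let $g(u)$ be a rational function with poles only at $1/2$ and $1$. If $(1-2u)^jg(u)$ has a finite negative limit at $1/2$ for some $j\ge1$, then almost all Taylor coefficients of $g$ are negative. By the form of the denominator, this applies to the coefficients of $H$ in the remaining variables, and the limits below commute with taking these coefficients.

Suppose that $k$ is odd. Take $n=2$, so that $N\ge3$ is odd. By (\ref{E}), the terms of the bracket in (ii) containing $\theta(2x_1)^N$ add up to
$$
\theta(2x_1)^N\Bigl(\frac{1+t}{2t^2}-\frac{1+t}{t}\,\theta(x_1+x_2)^N+\theta(x_1+x_2)^N\theta(2x_2)^N\Bigr).
$$
Put $A=(1+2u_2)/(1-2u_2)$. The limit of $(1-2u_1)^NH$ at $u_1=1/2$ is
$$
\Bigl(\frac12-u_2\Bigr)\Bigl(\frac{u_2}{1-u_2}\Bigr)^N
\Bigl(\frac{A}{1-2u_2}-A^{N+1}+O(u_2^N)\Bigr)=(1-2N)\,u_2^{N+1}+\cdots\,.
$$
Hence the coefficient of $u_1^{l_1}u_2^{N+1}$ is negative for all large $l_1$.

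Suppose that $k\ge2$ is even. Take $n=3$, so that $N\ge5$ is odd. Let $H_1$ be the limit of $(1-2u_1)^NH$ at $u_1=1/2$. Let $H_2$ be the limit of $(1-2u_2)^{2N-1}H_1$ at $u_2=1/2$. Expand (ii) by (\ref{E}). Only the two terms with $\X_2=(-u_1,-u_2)$ and $\Y\supset\D$ contribute to $H_2$. Indeed, any other term either vanishes in the first limit, or has a pole of order at most $N+2<2N-1$ in the second. These two terms give
$$
H_2=2^{N-3}(1+2u_3)^2\left(\Bigl(\frac{u_3}{1-u_3}\Bigr)^3-\Bigl(\frac{u_3}{1-u_3}\Bigr)^N\right).
$$
Since $N>3$, the coefficient of $u_3^{l_3}$ in $H_2$ is negative for large $l_3$. Fix such an $l_3$. The coefficient of $u_2^{l_2}u_3^{l_3}$ in $H_1$ is then negative for large $l_2$. For such an $l_2$, the coefficient of $u_1^{l_1}u_2^{l_2}u_3^{l_3}$ in $H$ is negative for all large $l_1$.
\qed

Thus Conjecture 7.2 of \cite{R2} cannot be extended to any positive relative dimension.

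\end{document}
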